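# Short proofs for the entropy spectrum of a hyperbolic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basmajian and Parlier proved that the entropies of the subsurfaces of a closed hyperbolic surface are reverse well-ordered, with finite multiplicities, and they identified the accumulation points. We obtain this theorem from a single weak limit of Patterson measures. We also reprove their explicit bound on the number of closed geodesics of a surface with boundary, with a better exponent, using one superharmonic function. As a by-product, the entropy spectrum in genus $g$ has order type $\omega^{2g-2}$.

## 1. Introduction

Surfaces are connected and orientable. Let $X$ be a closed hyperbolic surface of genus $g$. A *subsurface* of $X$ is a component $Y$ of the complement of a possibly empty family of disjoint simple closed geodesics. Thus $Y$ is open, and $\partial Y=\overline Y\setminus Y$.

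Let $N_Y(L)$ be the number of primitive unoriented closed geodesics of length at most $L$ in $Y$. The *entropy* of $Y$ is
$$h(Y)=\lim_{L\to\infty}\frac{\log N_Y(L)}{L}.$$
The *entropy spectrum* $\mathcal E(X)$ is the multiset of entropies of subsurfaces of $X$. We put $h(\emptyset)=0$.

We prove both main theorems of Basmajian and Parlier. The first is their structure theorem [BP, Theorem 1.5].

**Theorem A.**

(a) *There is no infinite sequence of distinct subsurfaces with nondecreasing entropies. Equivalently, $\mathcal E(X)$ is reverse well-ordered and has finite multiplicities.*

(b) *The accumulation points of $\mathcal E(X)$ are exactly $0$ and the numbers $h(Y)$ such that $X\setminus\overline Y$ contains a simple closed geodesic, that is, has curve complexity at least $1$.*

The second is their counting theorem [BP, Theorem 1.1], with new constants.

**Theorem B.** *Let $Y$ be a compact hyperbolic surface with geodesic boundary of length $B>0$ and width $W=\max_{y\in Y} d(y,\partial Y)$. Put $s=\frac2\pi\arctan e^{W}<1$. Then, for all $L>0$,*
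$$N_Y(L)\le 4000\,|\chi(Y)|\,e^{sL}\le 640\,B\sinh(W)\,e^{sL}.$$

### Previous work

The only earlier proof of Theorem A that I know is the one in [BP]. It constructs Voronoi carrier graphs with controlled length distortion, bounds the entropy of graphs with long tangles, counts orthogeodesics, and codes closed geodesics by their excursions.

The counting theorem is proved in [BP] using hexagon decompositions and quantified strip deformations. The explicit exponent given there [BP, Remark 3.7] is
$$1-\frac{e^{-3W}}{16\cosh^3(2W)\,(B+2W)^3}.$$

Two earlier results bound entropies without giving a uniform count. Falk and Matsuzaki [FM] showed that the entropy is bounded away from $1$ in terms of $W$ alone. Lenzhen and Souto [LS] used Cheeger's inequality to show that $1-h(Y)\ge c\,(\operatorname{sys}X/\operatorname{area}X)^2$ for proper subsurfaces $Y$, with $c>0$ universal.

### What is new

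1. Theorem A follows quickly from a compactness principle, Proposition 4. That principle is implicit in [BP], and establishing it takes up most of their Section 4. We prove it in about a page, with no graphs, coding or counting.
2. The proof of Theorem B deforms nothing. Its exponent is independent of $B$ and satisfies $1-s\ge\frac12e^{-W}$, so it is always smaller than the exponent displayed above.
3. We determine the order type of $\mathcal E(X)$ in Corollary 7.

No result of [BP] is used. Several of the ideas have precedents. McMullen [McM] used weak limits of conformal densities to study continuity of dimension. Viewing a measure from where it is most concentrated is in the spirit of Furstenberg's microsets [Fu]. The link between positive superharmonic functions and critical exponents is classical [Su2].

## 2. Background

Write $X=\mathbb D/\Gamma$, where $\mathbb D$ is the Poincaré disc. For a nonelementary subgroup $H\le\Gamma$, let $\Lambda(H)$ be its limit set, and let $C(H)$ be the interior of the convex hull of $\Lambda(H)$.

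A *lift* of a subsurface $Y$ is a component of its preimage in $\mathbb D$. The stabilizer $H$ of a lift is called *a group of $Y$*. It is nonelementary and finitely generated, and the lift equals $C(H)$.

The Poisson kernel is
$$P(x,\xi)=\frac{1-|x|^2}{|x-\xi|^2}=\lim_{y\to\xi}e^{d(0,y)-d(x,y)}.$$
In particular, $e^{-d(0,x)}\le P(x,\xi)\le e^{d(0,x)}$.

We use two classical facts. Each concerns a single Fuchsian group.

**(F1)** [Be, Chapter 10]. If $H\le \Gamma$ is nonelementary and $C(H)/H$ has finite area, then $H$ is finitely generated. Since $H$ is purely hyperbolic, $\overline{C(H)}/H$ is then a compact surface with possibly empty geodesic boundary. Here the closure is taken in $\mathbb D$.

**(F2)** [Pa, Su1, Gu]. Let $H$ be a group of $Y$, and let $h=h(Y)$. Then $0<h\le1$, and $h$ is the Hausdorff dimension of $\Lambda(H)$. The series $\sum_{\gamma\in H}e^{-t\,d(0,\gamma 0)}$ converges if and only if $t>h$. There are finite measures $(\mu_x)_{x\in\mathbb D}$ with support $\Lambda(H)$ such that
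$$\mu_x=P(x,\cdot)^h\mu_0,\qquad \gamma_*\mu_x=\mu_{\gamma x}\quad(\gamma\in H).$$

We call $(\mu_x)$ a *Patterson density* for $H$. If $\sigma\in\Gamma$, then $(\sigma_*\mu_{\sigma^{-1}x})$ is a Patterson density for $\sigma H\sigma^{-1}$.

The next two lemmas are standard. We include their proofs.

**Lemma 1.** *A nonelementary subgroup $H\le\Gamma$ is a group of a subsurface if and only if*
$$\gamma\in\Gamma,\quad \gamma C(H)\cap C(H)\neq\emptyset\quad\Longrightarrow\quad\gamma\in H.\tag{1}$$

*Proof.* The condition is necessary because distinct lifts of a subsurface are disjoint.

Conversely, (1) says that $C(H)/H$ embeds in $X$, so it has finite area. By (F1), the boundary lines of $C(H)$ project to finitely many closed geodesics. No translate $\gamma\ell$ of a boundary line $\ell$ meets $C(H)$. Indeed, otherwise (1) would give $\gamma\in H$, and $\gamma\ell$ would be a boundary line. In particular, no two such translates cross. So the closed geodesics are simple and disjoint, and $C(H)$ is a lift of a component of their complement. ∎

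**Lemma 2.** *If $Y\subsetneq Y'$ are subsurfaces, then $h(Y)<h(Y')$.*

*Proof* (following [DOP]). Choose lifts $C(H)\subsetneq C(H')$. By (1), $H\le H'$. Pick $\xi\in\Lambda(H')\setminus\Lambda(H)$. The group $H$ acts freely and properly discontinuously off its limit set, so some open arc $J\ni\xi$ has pairwise disjoint $H$-translates. A Patterson density for $H'$ satisfies $\mu_0(J)>0$ and
$$\infty>\sum_{\gamma\in H}\mu_0(\gamma^{-1}J)=\sum_{\gamma\in H}\mu_{\gamma0}(J)\ge\mu_0(J)\sum_{\gamma\in H}e^{-h(Y')\,d(0,\gamma0)}.$$
By (F2), $h(Y')>h(Y)$. ∎

## 3. The compactness principle

The key step is to choose the right lift of each subsurface. Write $|I|$ for the length of an arc $I\subset\partial\mathbb D$.

**Lemma 3.** *Let $K=4e^{\operatorname{diam}X}$. Every subsurface $Y$ has a group $H$ whose limit set carries a probability measure $\mu$ with*
$$\mu(I)\le K|I|^{h(Y)}\quad\text{for every arc } I.$$

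*Proof.* Put $h=h(Y)$. Take any group $H$ of $Y$ and a Patterson density. The total mass
$$\phi(x)=\mu_x(\partial\mathbb D)=\int P(x,\xi)^h\,d\mu_0(\xi)$$
is continuous and $H$-invariant.

Projecting $x$ to the nearest point of $\overline{C(H)}$ does not increase its distance to any point of $C(H)$. It therefore does not decrease $P(x,\xi)$ for $\xi\in\Lambda(H)$, and so does not decrease $\phi(x)$. Since $\overline{C(H)}/H$ is compact, $\phi$ attains its maximum over $\mathbb D$ at some point $x_0$.

After conjugating $H$ in $\Gamma$, we may assume that $d(0,x_0)\le\operatorname{diam}X$. Scale the density so that $\mu=\mu_0$ is a probability measure. Then $\phi\le\phi(x_0)\le e^{\operatorname{diam}X}$ everywhere.

Let $I$ be an arc of length $r\le1$; for longer arcs the claim is trivial. Pick $\xi_0\in I$ and put $x=(1-r)\xi_0$. For $\xi\in I$ we have $1-|x|^2\ge r$ and $|x-\xi|\le2r$, so $P(x,\xi)\ge1/(4r)$. Hence $\mu(I)\le(4r)^h\phi(x)\le Kr^h$. ∎

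**Proposition 4.** *Let $Y_i$ be subsurfaces with $h(Y_i)\to h>0$. Then there is a subsurface $Y$ with $h(Y)=h$ that is contained in $Y_i$ for infinitely many $i$.*

*Proof.* Take groups $H_i$ and measures $\mu_i$ from Lemma 3. Pass to a subsequence along which $\mu_i$ converges weakly to a probability measure $\mu$, and let $S$ be the support of $\mu$. For every open arc $I$,
$$\mu(I)\le\liminf\mu_i(I)\le K|I|^h.$$
Thus every cover of $S$ by open arcs $I_k$ has $\sum|I_k|^h\ge1/K$, and so $\dim S\ge h$. Since $h>0$, the measure $\mu$ has no atoms, so $S$ has no isolated points.

Define
$$H=\{\gamma\in\Gamma:\gamma\in H_i\text{ for all large }i\},\qquad \Lambda=\{\xi\in\partial\mathbb D:\operatorname{dist}(\xi,\Lambda(H_i))\to0\}.$$
Then $H$ is a group, and $\Lambda$ is a closed $H$-invariant set containing $S$.

Let $C$ be the interior of the convex hull of $\Lambda$. Each point of $C$ is interior to a finite ideal polygon with vertices in $\Lambda$, so it lies in $C(H_i)$ for all large $i$. Applying (1) to the groups $H_i$ gives
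$$\gamma\in\Gamma,\quad\gamma C\cap C\ne\emptyset\quad\Longrightarrow\quad\gamma\in H.\tag{2}$$

We claim that $S\subset\Lambda(H)$. Let $\xi\in S$. Since $\xi$ is not isolated in $S$, there are open ideal triangles $T_n\subset C$ whose three vertices lie in $S$ and tend to $\xi$. Each $T_n$ contains an open disc of radius $r_0=\frac12\log3$, with centre $c_n$ say. As $X$ is compact, we may pass to a subsequence so that the images of the $c_n$ in $X$ are at mutual distance less than $r_0$. Then there are $\gamma_n\in\Gamma$ with $\gamma_nc_1\in T_n$. By (2), $\gamma_n\in H$. Since $\gamma_nc_1\to\xi$, the claim follows.

In particular, $H$ is nonelementary. Its limit set lies in every nonempty closed invariant subset of the circle, so $C(H)\subset C$. By (2) and Lemma 1, $H$ is a group of a subsurface $Y$.

Since $H$ is finitely generated, $H\le H_i$ for all large $i$, and hence $Y\subset Y_i$. Finally,
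$$h\le\dim S\le\dim\Lambda(H)=h(Y)\le h(Y_i)\longrightarrow h.\qquad∎$$

## 4. Proof of Theorem A

**Part (a).** Suppose that distinct subsurfaces $Y_i$ have nondecreasing entropies, with limit $h>0$. The subsurface $Y$ of Proposition 4 is properly contained in some $Y_i$. Lemma 2 gives $h=h(Y)<h(Y_i)\le h$, a contradiction.

**Part (b), necessity.** Let $h>0$ be an accumulation point. Proposition 4 gives a subsurface $Y$ with $h(Y)=h$ that lies in infinitely many distinct subsurfaces. Their boundaries contain infinitely many simple closed geodesics, all disjoint from $Y$. One of these is not a component of $\partial Y$. It cannot cross $\partial Y$ without entering $Y$, so it lies in $X\setminus\overline Y$.

**Part (b), sufficiency.** As in [BP], we attach pairs of pants to $Y$. Suppose a component $Z$ of $X\setminus\overline Y$ contains a simple closed geodesic. Let $\beta$ be a component of $\partial Z$. It has $Y$ on one side and $Z$ on the other.

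Choose a pair of pants $Q\subset Z$ adjacent to $\beta$. Some component $\delta$ of $\partial Q$ lies in $Z$. Applying powers of a Dehn twist along a curve in $Z$ that crosses $\delta$ gives infinitely many distinct geodesic pairs of pants $Q_i\subset Z$ adjacent to $\beta$. Put
$$Y_i=Y\cup\beta\cup Q_i.$$
To treat the point $0$, take $Y=\emptyset$ and let $Y_i=Q_i$ be any distinct pairs of pants in $X$. In both cases the $Y_i$ are distinct subsurfaces of area $\operatorname{area}(Y)+2\pi$, and $h(Y_i)>h(Y)$. The following lemma therefore completes the proof.

**Lemma 5.** $h(Y_i)\to h(Y)$.

*Proof.* We first make an observation.

($\ast$) *If $U$ is a finite union of subsurfaces, then only finitely many subsurfaces $V\supset U$ have the same area as $U$.*

Indeed, $U$ is then dense in $V$, so $\partial V\subset\partial U$.

Suppose the lemma fails. After passing to a subsequence, Proposition 4 gives a subsurface $Y'$ contained in every $Y_i$, with $h(Y')>h(Y)$. Areas of subsurfaces are positive multiples of $2\pi$. If $Y'$ were disjoint from $Y$, then $Y\cup Y'$ would have the same area as every $Y_i$, contrary to ($\ast$).

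So $Y$ and $Y'$ have lifts that meet. Let $C(H_i)$ be the lift of $Y_i$ containing both. The group $\bigcap_iH_i$ contains the stabilizers of both lifts. It satisfies (1) because every $H_i$ does. It is therefore a group of a subsurface $U$ with $Y\cup Y'\subset U\subset Y_i$ for all $i$.

By ($\ast$), the area of $U$ is less than that of $Y_i$, so it equals that of $Y$. Thus the open set $U$ misses $Q_i$, and hence also $\beta$. It follows that $Y'\subset U=Y$, contradicting $h(Y')>h(Y)$. ∎

## 5. Proof of Theorem B

Let $Y$, $W$ and $s$ be as in Theorem B. The universal cover $\widetilde Y\subset\mathbb D$ is a convex set bounded by a locally finite family of disjoint lines $\ell_j$. It contains an ideal triangle, so $W\ge\frac12\log3$ and $s\ge\frac23$.

**Lemma 6.** *Every disc $D_R\subset\mathbb D$ of radius $R$ satisfies $\operatorname{area}(\widetilde Y\cap D_R)\le8\pi e^{sR}$.*

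*Proof.* Set
$$u(t)=\tfrac2\pi\arctan e^t,\qquad F(u)=u^s(1-u)^{1-s},\qquad\psi=F\circ u.$$
The function $F$ increases on $[0,s]$, and $s=u(W)$. So $\psi$ increases on $(-\infty,W]$. Also $0<\psi\le1$ and $\psi(0)=\frac12$. Direct computation gives
$$u''+u'\tanh t=0,\qquad u'=\frac{\sin\pi u}{\pi}\ge u(1-u),\qquad F''=-\frac{s(1-s)}{u^2(1-u)^2}\,F.$$

Let $r_j$ be the signed distance to $\ell_j$, positive on the side of $\widetilde Y$. On functions of $t=r_j$, the Laplacian is $\partial_t^2+\tanh t\,\partial_t$. Hence
$$\Delta(\psi\circ r_j)=F''(u)\,u'^2\le-s(1-s)\,\psi\circ r_j.\tag{3}$$

Put $r=\min_jr_j$ and $f=\psi\circ r$. Then $r\le W$ on $\mathbb D$, and $f\ge\frac12$ on $\widetilde Y$. The cells $V_j=\{r=r_j\}$ form a locally finite tiling of $\mathbb D$ with geodesic walls. Along a wall, let $n$ be the unit normal pointing from $V_j$ to $V_k$. The two outward normal derivatives of $f$ there add up to $\psi'(r)\,\partial_n(r_j-r_k)\ge0$.

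Fix the centre of $D_R$. Let $M(R)=\int_{D_R}f$, and let $m(R)\le1$ be the mean of $f$ on $\partial D_R$. Apply the divergence theorem to each $V_j\cap D_R$, use (3), sum, and discard the nonnegative wall terms. This gives
$$2\pi\,m'\sinh R\le-s(1-s)M.$$
Since $M'=2\pi m\sinh R$, it follows that
$$M''-M'+s(1-s)M\le2\pi m\,(\cosh R-\sinh R)\le 2\pi e^{-R}.$$
The left side is $(\partial_R-s)(\partial_R-(1-s))M$, and $M(0)=M'(0)=0$. Integrating twice,
$$M'-(1-s)M\le\frac{2\pi e^{sR}}{1+s},\qquad M\le\frac{2\pi e^{sR}}{(1+s)(2s-1)}\le4\pi e^{sR}.$$
Finally, $\operatorname{area}(\widetilde Y\cap D_R)\le2M(R)$. ∎

We pass from area to closed geodesics by the usual net argument, as in [Bu, Lemma 6.6.4]. Write $\chi=\chi(Y)$ and $\rho=\operatorname{arcsinh}1$. Then $e^\rho=1+\sqrt2$, and a disc of radius $\rho$ has area $2\pi e^{-\rho}$.

The double of $Y$ is a closed surface of genus $|\chi|+1$ and area $4\pi|\chi|$. Call a point of $Y$ *thick* if its injectivity radius in the double is at least $\rho$. By the collar theorem [Bu, Theorems 4.1.1 and 4.1.6], the other points lie in the disjoint collars of at most $3|\chi|$ simple closed geodesics. Every primitive closed geodesic of $Y$ other than these therefore contains a thick point.

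Choose a maximal set $A$ of thick points at mutual distance at least $2\rho$ in the double. Comparing areas gives $|A|\le2|\chi|e^\rho$. Folding the double onto $Y$ preserves lengths of paths and at worst halves areas. Consequently:

- every closed geodesic of length at most $L$ through a thick point is freely homotopic in $Y$ to a loop of length at most $L+4\rho$ based at some $p\in A$;
- the ball of radius $\rho$ about $p$ in $Y$ has area at least $\pi e^{-\rho}$.

The balls of radius $\rho$ about the lifts of $p$ in $\widetilde Y$ are disjoint. By Lemma 6, the number of based homotopy classes of such loops at $p$ is at most
$$\frac{8\pi e^{s(L+5\rho)}}{\pi e^{-\rho}}\le8e^{6\rho}e^{sL}.$$
Each unoriented geodesic accounts for at least two classes, one for each orientation. Since $e^{7\rho}<479$,
$$N_Y(L)\le3|\chi|+8e^{7\rho}|\chi|\,e^{sL}\le4000\,|\chi|\,e^{sL}.$$

Finally, the segments of length at most $W$ perpendicular to $\partial Y$ cover $Y$. Hence $2\pi|\chi|\le B\sinh W$, which gives the second inequality of Theorem B. ∎

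## 6. Consequences

**Corollary 7.** *Listed in decreasing order, $\mathcal E(X)$ has order type $\omega^{2g-2}$. In particular, it determines the genus of $X$.*

*Proof.* Let $E$ be the set of values of $\mathcal E(X)$ together with $0$. It is compact by Theorem A. Write $E^{(n)}$ for its $n$-th derived set, and put
$$E_k=\{0\}\cup\{h(Y):|\chi(Y)|\le k\}.$$
By Proposition 4 and ($\ast$), every accumulation point of $E_k$ lies in $E_{k-1}$. Since $E=E_{2g-2}$, we get $E^{(2g-2)}\subset\{0\}$.

Call $Y$, possibly empty, *good* if $Z=X\setminus\overline Y$ is connected and has positive genus. If $Y$ is good and $|\chi(Z)|\ge2$, we can choose the pants in Section 4 so that every $Y_i$ is good:

- If $Z=X$, use one-holed tori cut along a simple closed geodesic.
- If $Z$ has at least two boundary components, let $Q$ be adjacent to two of them.
- If $Z$ has one boundary component, it has genus at least $2$. Choose $Q$ so that $Z\setminus\overline Q$ is connected and has genus one less.

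If $|\chi(Z)|=1$, then $Z$ is a one-holed torus, and $h(Y)\in E^{(1)}$ by Theorem A. By Lemma 5 and induction on $|\chi(Z)|$, every good $Y$ has $h(Y)\in E^{(|\chi(Z)|)}$. Taking $Y=\emptyset$ gives $E^{(2g-2)}=\{0\}$.

In decreasing order, the compact set $E$ is order-isomorphic and homeomorphic to an ordinal interval $[0,\alpha]$, with the value $0$ corresponding to $\alpha$. For $n\ge1$, the $n$-th derived set of $[0,\alpha]$ consists of its nonzero multiples of $\omega^n$. Hence $\alpha=\omega^{2g-2}$. Finite multiplicities do not change this order type. ∎

The remaining statements in the introduction of [BP] follow from Theorem B. Write $s(t)=\frac2\pi\arctan e^t$.

**The diameter bound** [BP, Corollary 1.2]. Suppose the surface $Y$ of Theorem B has diameter $d$. Then $W\le d$, and comparison of areas gives $|\chi(Y)|\le\cosh d-1$. Hence
$$N_Y(L)\le4000(\cosh d-1)\,e^{s(d)L}.$$

**The entropy gap** [BP, Corollary 1.4]. Let $X$ be closed, with systole at least $\varepsilon$. Packing discs of radius $\varepsilon/2$ along a minimizing segment gives $\operatorname{diam}X\le D:=16(g-1)/\varepsilon$. The completion of any proper subsurface $Y$ has width at most $\operatorname{diam}X$, so
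$$h(Y)\le s(\operatorname{diam}X)\le s(D)<1.$$
The estimate of [LS] has better dependence on $g$ and $\varepsilon$.

**Non-filling geodesics** [BP, Theorem 1.3]. Keep $X$ and $D$ as above. The number of simple closed geodesics of length at most $L$ on $X$ is at most $c\,(1+L)^{6g-6}$ [Ri]. One may take $c=c(g,\varepsilon)$, because by Mumford's compactness theorem [Mu] all such $X$ are uniformly bi-Lipschitz to a fixed surface.

Let $\gamma$ be a non-simple, non-filling primitive closed geodesic of length at most $L$. A thin regular neighbourhood of $\gamma$ has an essential boundary curve. Its geodesic representative $\alpha$ is simple, is disjoint from $\gamma$, and has length at most $2L$. Apply Theorem B to the components of each such $X\setminus\alpha$. The number of non-filling primitive closed geodesics of length at most $L$ is then at most
$$c\,(1+2L)^{6g-6}\left(1+8000(g-1)\,e^{s(D)L}\right).$$
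This is at most $A(g,\varepsilon)\,e^{aL}$, with $a=\frac12(1+s(D))<1$. The boundary reduction lemma of [BP] is not needed, because the first bound in Theorem B does not involve the boundary length.

## References

[BP] A. Basmajian and H. Parlier, *The entropy spectrum of hyperbolic surfaces*, arXiv:2608.20143 (2026).

[Be] A. F. Beardon, *The Geometry of Discrete Groups*, Graduate Texts in Mathematics 91, Springer, 1983.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[DOP] F. Dal'bo, J.-P. Otal and M. Peigné, *Séries de Poincaré des groupes géométriquement finis*, Israel J. Math. 118 (2000), 109–124.

[FM] K. Falk and K. Matsuzaki, *The critical exponent, the Hausdorff dimension of the limit set and the convex core entropy of a Kleinian group*, Conform. Geom. Dyn. 19 (2015); arXiv:1106.4409.

[Fu] H. Furstenberg, *Ergodic fractal measures and dimension conservation*, Ergodic Theory Dynam. Systems 28 (2008), 405–422.

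[Gu] L. Guillopé, *Sur la distribution des longueurs des géodésiques fermées d'une surface compacte à bord totalement géodésique*, Duke Math. J. 53 (1986), 827–848.

[LS] A. Lenzhen and J. Souto, *Variations on a theorem of Birman and Series*, Ann. Inst. Fourier 68 (2018); arXiv:1512.04360.

[McM] C. T. McMullen, *Hausdorff dimension and conformal dynamics I: Strong convergence of Kleinian groups*, J. Differential Geom. 51 (1999), 471–515.

[Mu] D. Mumford, *A remark on Mahler's compactness theorem*, Proc. Amer. Math. Soc. 28 (1971), 289–294.

[Pa] S. J. Patterson, *The limit set of a Fuchsian group*, Acta Math. 136 (1976), 241–273.

[Ri] I. Rivin, *Simple curves on surfaces*, Geom. Dedicata 87 (2001), 345–360.

[Su1] D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979), 171–202.

[Su2] D. Sullivan, *Related aspects of positivity in Riemannian geometry*, J. Differential Geom. 25 (1987), 327–351.
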